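\documentclass[11pt]{amsart}

\usepackage{amssymb,amsfonts}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\hS}{\widehat{\Sigma}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\inte}{int}

\begin{document}

\title[Large solutions and uniqueness in the Plateau problem]
{Nonexistence of large solutions and uniqueness in the Plateau problem
for scalar and higher order curvatures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{53C42, 35J60, 53A07}

\begin{abstract}
We study the Plateau problem for hypersurfaces of constant curvature in
Euclidean space, without assuming that the solutions are convex, embedded,
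or graphs. For the mean curvature, Rellich's conjecture, proved by
Brezis--Coron and Struwe, provides a second, large solution whenever the
curvature is small. We show that the opposite holds for the scalar curvature,
for all higher order mean curvatures, and for a general class of concave
curvature functions: if the boundary lies on a strictly convex hypersurface and
has no planar component, then every immersed solution of small curvature stays
close to the convex hull of the boundary. As an application, a nonplanar graph
over the boundary of a strictly convex domain bounds exactly two compact
immersed hypersurfaces of each small positive scalar curvature, and both are
graphs.
\end{abstract}

\maketitle

\section{Introduction}
\label{section1}

This paper is about the set of all solutions of the following Plateau problem.
The data are a symmetric function $f$ of $n\geq 2$ variables, a constant $c>0$
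and a closed $(n-1)$-dimensional submanifold $\Lambda$ of $\R^{n+1}$. The
unknown is a compact hypersurface $\Sigma$ whose principal curvatures
$\kappa[\Sigma]=(\kappa_1,\ldots,\kappa_n)$ satisfy
\begin{equation}
\label{eq}
f(\kappa[\Sigma])=c
\end{equation}
and which spans $\Lambda$, that is,
\begin{equation}
\label{bc}
\partial\Sigma=\Lambda .
\end{equation}

Most of what is known concerns existence. Solutions which are graphs were
constructed by Serrin \cite{Se} for the mean curvature, and by Caffarelli,
Nirenberg and Spruck \cite{CNS5}, Ivochkina \cite{Iv} and Ivochkina, Lin and
Trudinger \cite{ILT} for fully nonlinear curvature functions. Locally convex
solutions were obtained by Guan and Spruck \cite{GS1,GS2} and by Trudinger and
Wang \cite{TW}. Cruz \cite{Cr} found nonconvex radial graphs of constant higher
order mean curvature. In particular, he showed that the boundary of a mean
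convex domain in an open hemisphere of $\Sph^n$ spans a hypersurface of every
constant scalar curvature between $0$ and $n(n-1)$. Each of these theorems
produces a solution trapped by barriers and, as pointed out in \cite{Cr}, there
may be others. A round sphere, for instance, bounds a small and a large
spherical cap.

For the mean curvature in $\R^3$, Rellich conjectured that this example is
typical. His conjecture was proved by Brezis and Coron \cite{BC1} and by Struwe
\cite{St}; see also Steffen \cite{Stf}. A regular Jordan curve contained in a
ball of radius less than $1/c$ bounds, besides the small solution of
Hildebrandt \cite{Hi}, a second, possibly branched, disc of mean curvature $c$.
As $c\to0$ this disc has size of order $1/c$ \cite{BC2}. Thus the uniqueness
theorem of Rad\'o \cite{Ra} for minimal surfaces whose boundary has a convex
projection, extended to all dimensions and topological types by Schoen
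\cite{Sc}, is destroyed by an arbitrarily small mean curvature. Even a circle
bounds infinitely many immersed solutions \cite{Ka}, although the discs among
them have recently been shown to be caps \cite{Es,MN}. For higher order
curvatures, the published results known to us that go beyond graphs and locally
convex hypersurfaces concern embedded solutions with planar boundary; see
Rosenberg \cite{Ro}, Al\'{\i}as and Malacarne \cite{AM}, and Al\'{\i}as, de Lira
and Malacarne \cite{ALM}. Our purpose is to show that for these curvatures the
large cap is exceptional. The analogue of Rellich's conjecture is false, and
the analogue of Rad\'o's theorem is true.

We now describe the setting. Let $\Gamma\subset\R^n$ be an open, convex,
symmetric cone with vertex at the origin, containing the positive cone. Let
$f\in C^\infty(\Gamma)$ be a positive symmetric function such that
\begin{equation}
\label{f1}
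f_i=\frac{\partial f}{\partial\kappa_i}>0,\quad
f \text{ is concave and homogeneous of degree one},\quad f(1,\ldots,1)=1 .
\end{equation}
The mean curvature is excluded by the assumption
\begin{equation}
\label{f2}
(0,\ldots,0,1)\notin\Gamma,
\end{equation}
which says that $\Gamma$ is of type 1 in the terminology of \cite{CNS3}. Let
$H_r$ be the normalized $r$-th elementary symmetric function. The main examples
are $H_r^{1/r}$ and $(H_r/H_l)^{1/(r-l)}$, with $2\leq r\leq n$ and
$1\leq l<r$, on the cone $\Gamma_r=\{H_1>0,\ldots,H_r>0\}$. The scalar
curvature of $\Sigma$ is $n(n-1)H_2$.

By a \emph{hypersurface spanning $\Lambda$} we mean an immersion
$X:\Sigma\to\R^{n+1}$ of a compact connected $n$-manifold, smooth up to the
boundary, which maps $\partial\Sigma$ diffeomorphically onto $\Lambda$. It is
an \emph{admissible solution} if it has a unit normal $N$ for which
$\kappa[\Sigma]\in\Gamma$ and \eqref{eq} holds. Nothing is assumed about its
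topology, self-intersections or position. A compact convex body is called
\emph{strictly convex} if its boundary is smooth and has positive principal
curvatures.

Our main result is the following.

\begin{theorem}
\label{thm1}
Let $K\subset\R^{n+1}$ be a strictly convex body, and let
$\Lambda\subset\partial K$ be a nonempty closed $(n-1)$-dimensional
submanifold, no component of which lies in a hyperplane. There is $c_0>0$,
depending only on $\Lambda$ and $K$, with the following property. If $f$
satisfies \eqref{f1}--\eqref{f2} and $0<c<c_0$, then every admissible solution
of \eqref{eq}--\eqref{bc} is contained in every closed ball of radius $1/c$
that contains $\Lambda$. In particular, it lies in $K$ and within distance
$c\,(\diam\Lambda)^2$ of the convex hull of $\Lambda$.
\end{theorem}

The large caps show that the assumption of nonplanarity cannot be dropped. We
do not decide which planar boundaries have large solutions, and we do not treat
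boundaries that lie on no strictly convex hypersurface. Theorem \ref{thm1}
leads to uniqueness among all immersed hypersurfaces.

\begin{theorem}
\label{thm2}
Let $\Omega\subset\R^n$ be the interior of a strictly convex body, and let
$\Lambda$ be the graph of a function $\varphi\in C^\infty(\partial\Omega)$
which is not the restriction of an affine function. There is $c_0>0$ such that,
for $f$ satisfying \eqref{f1}--\eqref{f2} and $0<c<c_0$, every admissible
solution of \eqref{eq}--\eqref{bc} is a graph over $\Omega$. There is at most
one with upward normal and at most one with downward normal. For
$f=H_r^{1/r}$, $2\leq r\leq n$, both exist.
\end{theorem}

For the scalar curvature admissibility is automatic. This gives a complete
list of solutions for the boundaries of Theorem \ref{thm2}, and a sharp
dichotomy for the spherical boundaries considered in \cite{Cr}.

\begin{corollary}
\label{cor}
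{\rm (i)} If $\Lambda$ is as in Theorem \ref{thm2}, then for every sufficiently
small positive constant exactly two hypersurfaces spanning $\Lambda$ have
scalar curvature equal to that constant.

{\rm (ii)} A closed connected hypersurface $\Lambda$ of $\Sph^n$ is spanned by
hypersurfaces of arbitrarily small constant positive scalar curvature that
leave the closed unit ball if and only if $\Lambda$ is a round sphere.
\end{corollary}

The difficulty is that a hypothetical large solution comes with no barrier and
no bound on its area, topology or curvature. It could be a huge sphere joined
to a small solution by very thin necks, possibly at $\Lambda$ itself. We
exclude this by a boundary estimate that does not use the equation. It is the
main new ingredient, and its terms are made precise in Section \ref{section2}.

\begin{theorem}
\label{thm3}
Let $K$ and $\Lambda$ be as in Theorem \ref{thm1}. Let $\Sigma$ be a
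hypersurface spanning $\Lambda$, with a unit normal for which the $n-1$
smallest principal curvatures have positive sum at every point. Then $\Sigma$,
together with suitable domains of $\partial K$, bounds a compact immersed
domain $W$. Every ball in $W$ that touches $\Lambda$ has radius at most $R_1$,
where $R_1$ depends only on $\Lambda$ and $K$.
\end{theorem}

The domain $W$ is built by sweeping. This idea is due to Gromov \cite{Gr}, who
used it to fill closed immersed hypersurfaces most of whose principal
curvatures are positive. Closed immersed hypersurfaces satisfying the weak form
of our curvature inequality are the subject of recent work of You and Zhang
\cite{YZ}. Li \cite{Li} has combined a filling theorem with the argument of Ros
\cite{Ros} to obtain sphere theorems for immersed hypersurfaces of constant
scalar curvature. We claim no novelty for the filling of closed hypersurfaces.
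Here the sweeping has to cross a corner along $\Lambda$ which may be reentrant.
We also use Alexandrov reflection \cite{Al}, in the form given to it by
Korevaar, Kusner and Solomon \cite{KKS}, and a curvature estimate of Pogorelov
type modelled on that of Sheng, Urbas and Wang \cite{SUW}.

The paper is organized as follows. In Section \ref{section2} we close up
$\Sigma$ and describe $W$. Section \ref{section3} contains the \emph{a priori}
estimates, including the proof of Theorem \ref{thm3}. In Section
\ref{section4} we show that a large solution encloses a large ball touching
$\Lambda$, and we deduce the other results. The construction of $W$ is carried
out in the Appendix.

\section{Preliminaries}
\label{section2}

Let $A=[h_{ij}]$ be the second fundamental form with respect to $N$, so that a
sphere with its inward normal has $A>0$. The side to which $N$ points is the
\emph{inner side}. We say that a hypersurface is \emph{$(n-1)$-convex} if
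\begin{equation}
\label{conv}
\tr_V A>0\quad\text{for every $(n-1)$-dimensional tangent subspace } V .
\end{equation}
This is the hypothesis of Theorem \ref{thm3}. It implies that the mean
curvature is positive and that at least two principal curvatures are positive.

Admissible solutions are $(n-1)$-convex. Indeed, suppose that
$\kappa\in\Gamma$ and $\kappa_1+\cdots+\kappa_{n-1}\leq0$. Averaging over
permutations gives $(m,\ldots,m,\kappa_n)\in\Gamma$ with $m\leq0$. Adding a
vector with nonnegative entries, we contradict \eqref{f2}.

We shall often use the \emph{tangency principle}. Suppose that $\Sigma_1$ and
$\Sigma_2$ have positive mean curvature, and that $\Sigma_1$ touches $\Sigma_2$
at an interior point from the inner side of $\Sigma_2$. Then the normals agree
and $A_1\geq A_2$ at that point. If both are admissible and satisfy \eqref{eq},
they coincide near the point, by the strong maximum principle \cite{GT}.

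For the rest of this section, $\Sigma$ is an $(n-1)$-convex hypersurface
spanning $\Lambda\subset\partial K$. We identify $\partial\Sigma$ with
$\Lambda$. Let $\vec H$ be the trace of the second fundamental form of
$\Lambda$ in $\R^{n+1}$, and let $N_K$ be the inward normal of $\partial K$.
For any hypersurface containing $\Lambda$ we have
$\tr_{T\Lambda}A=\langle\vec H,N\rangle$. Hence $\vec H\neq0$, and
$\zeta=\vec H/|\vec H|$ satisfies
\[
\langle\zeta,N\rangle>0,\qquad \langle\zeta,N_K\rangle>0 .
\]
Let $\tau$ be the inward conormal of $\Sigma$. Orient each normal plane of
$\Lambda$ by $(\tau,N)$, and measure angles in it from $\zeta$. Then $\tau$ has
an angle $\theta$, and $N_K$ has an angle $\theta_0-\pi/2$, where
\begin{equation}
\label{angles}
-\pi<\theta<0,\qquad \theta_*\leq\theta_0\leq\pi-\theta_* ,
\end{equation}
and $\theta_*>0$ depends only on $\Lambda$ and $K$. The unit vector $\tau_0$ of
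angle $\theta_0$ is tangent to $\partial K$.

Each component of $\Lambda$ divides $\partial K$ into two closed domains. We
choose the one into which $\tau_0$ points, and let $D$ be the disjoint union of
the chosen domains, with normal $N=N_K$. There are only finitely many
possibilities for $D$. Gluing along $\Lambda$, we obtain a closed manifold
$\hS=\Sigma\cup D$, and we extend $X$ to $D$ by the inclusion.

Choose a vector field $Y$ along $X$, smooth on $\Sigma$ and on $D$, such that
$\langle Y,N\rangle>0$ on both and $Y=\zeta$ on $\Lambda$. On $D$ we fix $Y$
independently of $\Sigma$. Put
\[
\Psi(p,s)=X(p)+sY(p),\qquad (p,s)\in\hS\times\R .
\]
By \eqref{angles}, $\Sigma$ and $D$ leave $\Lambda$ on opposite sides of the
hypersurface $\Psi(\Lambda\times\R)$. So $\Psi$ is a local homeomorphism for
small $|s|$. At $z\in\Lambda$, the tangent cone of the side $s\geq0$ is the sum
of $T_z\Lambda$ and the sector of angles $[\theta,\theta_0]$. The opening of
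this sector is less than $2\pi$, but it may exceed $\pi$.

The following lemma is the first assertion of Theorem \ref{thm3}. It is proved
in the Appendix.

\begin{lemma}
\label{fill}
There are a compact Hausdorff space $W$, a continuous map $\Phi:W\to\R^{n+1}$,
a number $\varepsilon>0$ and an embedding
$\iota:\hS\times[0,\varepsilon]\to W$ with $\Phi\circ\iota=\Psi$, such that
$\iota(\hS\times[0,\varepsilon))$ is open and $\Phi$ is a local homeomorphism
outside $\partial W=\iota(\hS\times\{0\})$.
\end{lemma}

We identify $\partial W$ with $\hS$. A \emph{lift} of a set $Q\subset\R^{n+1}$
is a continuous map $Q\to W$ whose composition with $\Phi$ is the identity. A
lift sends interior points of $Q$ into $W\setminus\partial W$. A \emph{ball in
$W$} is a lift of a closed Euclidean ball, and it \emph{touches} $\Lambda$ if
its image meets $\Lambda\subset\partial W$.

If we attach $\hS\times(-\varepsilon,0)$ to $W$, then $\Phi$ becomes a local
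homeomorphism everywhere. Since $W$ is compact, a ray starting in
$W\setminus\partial W$, or starting on $\partial W$ and pointing strictly
inward, has a unique lift until it first hits $\partial W$. The hitting time is
lower semicontinuous, and lifted segments that stay in $W$ depend continuously
on their data.

The number $\varepsilon$ depends on $\Sigma$. Along $D$, however, $W$ contains
a fixed region. Let $\chi$ be a smooth function on $D$, positive in the
interior, with $\chi=0$ and $\partial_{\tau_0}\chi>0$ on $\Lambda$. We take it
so small that, for each component $D'$ of $D$, the map $\Psi$ embeds
$\{p\in D',\ 0\leq s\leq\chi(p)\}$, sends its points with $s>0$ into $\inte K$,
and sends each set $\{s=m\chi\}$, $0\leq m\leq1$, to a hypersurface with $A>0$.
We call the image the \emph{lens} of $D'$. It does not depend on $\Sigma$.

\begin{lemma}
\label{lens}
Each lens has a lift which agrees with $\iota$ near $D'$ and sends the points
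with $s>0$ into $W\setminus\partial W$.
\end{lemma}

\begin{proof}
For $p\in D'\setminus\Lambda$ let $\ell(p)\geq\varepsilon$ be the first hitting
time of the ray $s\mapsto\Psi(p,s)$. We must show that $\ell>\chi$. If not,
$\ell/\chi$ attains a minimum $m\leq1$, because $\chi\to0$ at the boundary.
Then $\{s\leq m\chi\}$ lifts to $W$, and its face $\{s=m\chi\}$ touches
$\partial W$ at a point $q$ with $\Phi(q)\in\inte K$. So $q$ is an interior
point of $\Sigma$. Near $q$, the hypersurface $\Sigma$ lies on the inner side
of that face, while $N(q)$ points to the other side. This contradicts the
tangency principle.
\end{proof}

\section{A priori estimates}
\label{section3}

We first prove the boundary estimate. The idea is to look at $\partial W$ from
inside a very large ball that touches $\Lambda$. Steps 1 and 2 below show that
what one sees is nearly a whole hyperplane. Step 3 shows that one also sees
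into the lens, through an opening of definite size.

\begin{proof}[Proof of Theorem \ref{thm3}]
Suppose that there are hypersurfaces $\Sigma_j$, with domains $W_j$, and balls
$B_j$ in $W_j$ of radii $R_j\to\infty$ touching $\Lambda$ at points $z_j$.
Passing to a subsequence, we may assume that $D$ is fixed and $z_j\to z$.

Let $e_j$ be the inward normal of $B_j$ at $z_j$. Near $z_j$, the submanifold
$\Lambda$ does not enter the interior of $B_j$. Therefore
$e_j\perp T_{z_j}\Lambda$ and $\langle\vec H,e_j\rangle\leq(n-1)/R_j$. The
half-plane $\{\langle\cdot,e_j\rangle\geq0\}$ of the normal plane is a sector
$[\alpha_j-\pi,\alpha_j]$ contained in $[\theta,\theta_0]$. By \eqref{angles},
$0<\alpha_j\leq\pi-\theta_*$. Since $\langle\zeta,e_j\rangle=\sin\alpha_j$, it
follows that $\alpha_j\to0$.

Let $a_j$ be the unit normal vector of angle $\alpha_j$, and let
$\omega_j=\tau_0(z_j)$. We use the affine coordinates $(x,\xi,d)$ given by
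\[
z_j+x+\xi a_j+d\,\omega_j,\qquad x\in T_{z_j}\Lambda\cong\R^{n-1} .
\]
They converge to affine coordinates at $z$, with $a_j\to\zeta(z)$ and
$\omega_j\to\tau_0(z)$. For large $j$ they have the following properties.
\begin{enumerate}
\item[(a)] $B_j$ is tangent to $\{d=0\}$ and lies in $\{d\leq0\}$.
\item[(b)] $K\subset\{\xi\geq0\}$ and $K\cap\{\xi=0\}=\{z_j\}$.
\item[(c)] The half-space $\{\xi>0\}$ lies in the interior of the tangent cone
of $W_j$ at $z_j$.
\end{enumerate}
For (c), note that this half-space corresponds to the angles
$(\theta_0-\pi,\theta_0)$, and that $\theta\leq\alpha_j-\pi\leq\theta_0-\pi$.

Write $y=(x,\xi)\in\R^n$. On any bounded set of values of $y$, the point
$(y,-1)$ lies in the interior of $B_j$ for large $j$. Starting from its lift,
follow the direction $\omega_j$, and let $u_j(y)$ be the value of $d$ at which
$\partial W_j$ is first hit. The function $u_j$ is lower semicontinuous, and
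\begin{equation}
\label{low}
u_j(y)\geq-C|y|^2/R_j,\qquad u_j(0)=0 .
\end{equation}
The point hit from $y=0$ is $z_j$. The curvature hypothesis will be used in the
following form.

\smallskip
\noindent$(*)$ \emph{Let $E\subset\R^n$ be an affine subspace of dimension
$n-1$, and let $\psi$ be a smooth function on $E$. Suppose that $u_j|_E-\psi$
has a local minimum at a point whose ray hits $\partial W_j$ at
$q\notin\Lambda$. Then $g^{ab}\psi_{ab}<0$ there, where $g$ is the metric
induced on the graph $\{d=\psi\}$.}
\smallskip

To see this, add a constant to $\psi$ so that the minimum is zero. The graph
then lifts to $W_j$ near $q$, so it touches $\partial W_j$ from the inner side.
Let $V$ be its tangent space at $q$. Its mean curvature vector equals
$(g^{ab}\psi_{ab})\omega_j$ modulo $V$. The signed distance to $\partial W_j$
has a minimum on the graph at $q$, and taking its Laplacian gives
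\[
0<\tr_VA\leq\langle N,\omega_j\rangle\,g^{ab}\psi_{ab} .
\]
The ray arrives from inside, so $\langle N,\omega_j\rangle\leq0$, and $(*)$
follows.

Define
\[
u(y)=\inf\big\{\liminf u_j(y_j):\ y_j\to y\big\}\in[0,\infty] .
\]
This function is lower semicontinuous. We identify $\R^n$ with the hyperplane
$P=\{d=0\}$ of the limit coordinates.

In Steps 1 and 2 we use Hopf's function
\[
\psi(y)=\delta\big(e^{-\gamma|y-y_0|^2}-e^{-\gamma r^2}\big).
\]
Given a compact set not containing $y_0$, we choose $\gamma$ large and then
$\delta$ small. Then $g^{ab}\psi_{ab}>0$ on that set, along every $E$ passing
through $y_0$.

\smallskip
\emph{Step 1. The function $u$ vanishes at some point $(x,0)$ with $x\neq0$.}
Suppose not. Take $E=\{\xi=0\}$, a point $y_0\in E$ with $|y_0|=2$, and $r=3$.
Consider $u_j-\psi$ on the annulus $\{1\leq|y-y_0|\leq3\}\subset E$. For small
$\delta$ and large $j$, it is positive on the inner sphere and at least $-o(1)$
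on the outer one. At the origin it equals $-\psi(0)<0$. Its minimum is
therefore interior. By $(*)$ the corresponding ray hits $\Lambda$, so by (b)
the minimum is at the origin.

Consequently the curve
\[
t\mapsto\big(t\nabla\psi(0),\ \psi(t\nabla\psi(0))-\psi(0)\big),
\qquad t\geq0\ \text{small},
\]
lifts to $W_j$ starting at $z_j$. Its initial velocity is a vector of
$T_{z_j}\Lambda$ plus a positive multiple of $\tau_0$. So, for small $t>0$, it
consists of points $\Psi(p,s)$ with $p$ in the interior of $D$ and $s\geq0$
small. Such points lie in $K$. But the curve lies in $\{\xi=0\}$, which
contradicts (b).

\smallskip
\emph{Step 2. The function $u$ vanishes identically.} Let $F=\{u=0\}$, a closed
set. We claim that $F\setminus\Lambda$ is open in $P$. Otherwise there is a
closed ball $\{|y-y_0|\leq r\}\subset P\setminus\Lambda$ that meets $F$ at
exactly one point $y_1$, which lies on its boundary. Let $U$ be a small closed
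ball about $y_1$ that contains neither $y_0$ nor points of $\Lambda$. For small
$\delta$ we have $u-\psi>0$ on $\partial U$, while $u-\psi=0$ at $y_1$.

Along a subsequence, $u_j-\psi$ thus has a minimum over $U$ at an interior
point $y_j$, and $|u_j(y_j)|\leq\delta+o(1)$. If $\delta$ is small, the point
hit from $y_j$ is not on $\Lambda$. This contradicts $(*)$ for a subspace $E$
through $y_0$ and $y_j$, and the claim is proved.

The compact set $\Lambda\cap P$ contains no component of $\Lambda$. Its
\v{C}ech cohomology in degree $n-1$ therefore vanishes, and $P\setminus\Lambda$
is connected by Alexander duality. The point found in Step 1 lies outside $K$,
so it belongs to $F\setminus\Lambda$. Hence $F$ contains the dense set
$P\setminus\Lambda$, and $F=P$.

\smallskip
\emph{Step 3. The function $u$ is positive somewhere.} The tangent cone of the
lens at $z$ is $\{0\leq\xi\leq d\,\partial_{\tau_0}\chi(z)\}$. Put
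$\beta=2/\partial_{\tau_0}\chi(z)$, and
\[
b(x,\xi)=e^{\gamma(1-\mu^2|x|^2-(\xi-2)^2)}-1
\quad\text{on}\quad G=\{\mu^2|x|^2+(\xi-2)^2\leq2\},
\]
where $\gamma$ is large and $\mu$ is small. We have $1/2<\xi<4$ on $G$, and
$b<-1/2$ on $\partial G$. Let
\[
G_0=G\cap\{-1/2\leq b\leq\beta\xi\}.
\]
Write $\tilde x=\mu x$. For $\gamma$ large in terms of $n$ and $\beta$, we have
$|\tilde x|^2+(\xi-2)^2\geq1/2$ on $G_0$, and hence
\[
\Delta_{\tilde x}b+b_{\xi\xi}
=(b+1)\big(4\gamma^2(|\tilde x|^2+(\xi-2)^2)-2n\gamma\big)\geq2
\quad\text{on }G_0 .
\]
Fix such a $\gamma$. At a point of $G_0$ where $\Delta_{\tilde x}b\geq1$, take
$E=\{\xi=\text{const}\}$. The trace in $(*)$ for the function $b$ is then
$\mu^2(\Delta_{\tilde x}b+O(\mu^2))$. At a point where $b_{\xi\xi}\geq1$, take
$E=\{x_1=\text{const}\}$. The trace is then $g^{\xi\xi}b_{\xi\xi}+O(\mu)$, and
$g^{\xi\xi}$ is bounded below independently of $\mu$ and $j$. We fix $\mu$ so
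small that the trace is positive in both cases. The same then holds on
$\rho G_0$ for $b_\rho(y)=\rho\,b(y/\rho)$, for every $\rho>0$.

There is $\rho_0>0$ such that, for all large $j$ and $0<\rho\leq\rho_0$, the
following hold for $y=(x,\xi)\in G$.
\begin{enumerate}
\item[(d)] $u_j(\rho y)>-\rho/2$.
\item[(e)] If $b(y)\geq\beta\xi$, then $(\rho y,\rho b(y))$ lies in the interior
of the lens.
\item[(f)] The point $(\rho y,\rho b(y))$ does not lie on $\Lambda$.
\end{enumerate}
Here (d) follows from \eqref{low}. Property (e) holds because the lens is a
fixed smooth manifold with corners, and the points $(y,b(y))$ in question form
a compact subset of the interior of its tangent cone. Property (f) holds
because points of $\Lambda$ at distance $O(\rho)$ from $z_j$ have
$\xi=O(\rho^2)$.

We claim that
\begin{equation}
\label{open}
u_j>b_\rho\quad\text{on }\rho G,\qquad 0<\rho\leq\rho_0 .
\end{equation}
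By (c) and (d), this is true when $\rho$ is small enough, depending on $j$.
Moreover, for such $\rho$ the rays reach the graph of $b_\rho$ inside a fixed
collar neighbourhood of $z_j$ in $W_j$.

If \eqref{open} fails, lower semicontinuity gives a first value $\rho_1$ at
which it does. By (d) it can fail only at points $\rho_1y$ with
$b(y)>-1/2$, and these are interior points of $\rho_1G$. The strict inequality
$u_j<b_{\rho_1}$ at such a point would persist for slightly smaller $\rho$. So
$u_j-b_{\rho_1}$ attains the minimum value zero at an interior point $\rho_1y$.

If $y\in G_0$, this contradicts $(*)$ and (f). Otherwise $b(y)>\beta\xi$. The
path $\rho\mapsto(\rho y,\rho b(y))$, $0<\rho\leq\rho_1$, then has two lifts:
one along the rays, and one through the lens, by (e) and Lemma \ref{lens}. They
agree for small $\rho$, hence for all $\rho$. But the first ends on
$\partial W_j$ and the second does not. This proves \eqref{open}.

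It follows that $u(0,2\rho_0)\geq\rho_0b(0,2)>0$. This contradicts Step 2 and
completes the proof.
\end{proof}

From now on $\Sigma$ is an admissible solution, and $c$ is smaller than all
principal curvatures of $\partial K$. We place the origin in $K$ and put
$\varrho=2\diam K$.

Fix a unit vector $v$, and write $x_1=\langle X,v\rangle$. On the compact set
\[
\Sigma_v=\{p\in\Sigma:\ x_1\geq\varrho,\ \langle N,v\rangle\leq0\}
\]
we define, following \cite{KKS}, a function $\alpha$. If
$\langle N,v\rangle<0$ at $p$, let $\hat p\in\partial W$ be the point first hit
by the ray from $p$ in the direction $-v$. If $\langle N,v\rangle=0$, let
$\hat p=p$. Set
\[
\alpha(p)=\tfrac12\big(x_1(p)+x_1(\hat p)\big).
\]
Hitting times are lower semicontinuous and $\alpha\leq x_1$, so $\alpha$ is
upper semicontinuous. Let $\lambda(v)$ be the larger of $\varrho$ and
$\max\alpha$, with $\lambda(v)=\varrho$ if $\Sigma_v$ is empty.

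\begin{lemma}
\label{refl}
Let $\lambda=\lambda(v)$.

{\rm (i)} If $p\in\Sigma$ and $x_1(p)>\lambda$, then $\langle N,v\rangle<0$ at
$p$, and the segment from $X(p)$ to its reflection in $\{x_1=\lambda\}$ lifts
to $W$ starting at $p$.

{\rm (ii)} If $\lambda>\varrho$, there is $p\in\Sigma_v$ with
$\alpha(p)=\lambda$ and $\hat p\in\Lambda$.
\end{lemma}

\begin{proof}
(i) If $\langle N,v\rangle=0$ at $p$, then $\alpha(p)>\lambda$, which is
impossible. If $\langle N,v\rangle>0$, the ray from $p$ in the direction $v$
first hits $\partial W$ at a point $p'\in\Sigma_v$. Then $\hat p'$ is $p$ or
$p'$, and $\alpha(p')>\lambda$, which is again impossible. So
$\langle N,v\rangle<0$, and the second assertion follows from
$\alpha(p)\leq\lambda$.

(ii) Let $Z=\{\alpha=\lambda\}$, a nonempty compact set, and suppose that
$\hat p\notin\Lambda$ for all $p\in Z$. The map $p\mapsto\hat p$ is continuous
on $Z$, so $Z\cup\hat Z$ is compact. We show that it is an open subset of
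$\Sigma$. This is a contradiction, since it misses $\Lambda$ and $\Sigma$ is
connected.

Let $p\in Z$ with $x_1(p)>\lambda$. By (i), the reflection of a neighbourhood
of $p$ touches $\partial W$ at $\hat p$ from the inner side. Since $f>c$ on
$D$, the tangency principle shows that $\hat p\in\Sigma$, and that the
reflected piece coincides with $\Sigma$ near $\hat p$. Hence $Z$ contains a
neighbourhood of $p$, and $\hat Z$ contains a neighbourhood of $\hat p$.

Let $p\in Z$ with $x_1(p)=\lambda$. Then $v$ is tangent to $\Sigma$ at $p$.
Write $\Sigma$ near $p$ as the graph of a function $w(x_1,x')$ over
$T_p\Sigma$, with the inner side above. By (i),
\[
w(x_1,x')\geq w(2\lambda-x_1,x')\quad\text{for }x_1\geq\lambda .
\]
Both sides solve the same elliptic equation. They agree on $\{x_1=\lambda\}$
and have the same gradient at $p$. By Hopf's boundary lemma they agree near
$p$, so a neighbourhood of $p$ lies in $Z\cup\hat Z$.
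\end{proof}

The last estimate follows the computation in \cite{SUW}. We include the proof
because we need a constant that is independent of $c$ and $f$.

\begin{lemma}
\label{pog}
Let $\eta=\langle X,v\rangle-\text{\rm const}$ be negative on $\Lambda$, and
suppose that $\nu=-\langle N,v\rangle\geq2b>0$ on $\{\eta>0\}$. Then
\[
\eta^4|A|\leq C(n,b)\,(\max\eta)^3\quad\text{on }\{\eta>0\}.
\]
\end{lemma}

\begin{proof}
Write $F(A)=f(\kappa)$ and $L=F^{ij}\nabla_{ij}$. Let $\kappa_1$ be the largest
principal curvature. Consider a point of $\{\eta>0\}$ at which
\[
\log\kappa_1+4\log\eta-\log(\nu-b)
\]
is maximal. Choose a principal frame there, extend it by radial parallel
transport, and replace $\kappa_1$ by $h_{11}$. With $V=\sum f_i\kappa_i^2$, the
Gauss and Codazzi equations give
\[
\nabla_i\nu=\kappa_i\nabla_i\eta,\quad L\eta=-c\nu,\quad L\nu=-V\nu,\quad
Lh_{11}=Q+c\kappa_1^2-V\kappa_1 .
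\]
Here, by the concavity of $f$ and the usual formula for the second derivatives
of $F$,
\[
Q=-F^{ij,kl}\nabla_1h_{ij}\nabla_1h_{kl}
\geq2\sum_{\kappa_i<\kappa_1}\frac{f_i-f_1}{\kappa_1-\kappa_i}(\nabla_ih_{11})^2 ,
\]
and every term of the sum is nonnegative. Put
\[
p_i=\frac{\kappa_i\nabla_i\eta}{\nu-b},\qquad
q_i=\frac{\nabla_i\eta}{\eta},\qquad
r_i=\frac{\nabla_ih_{11}}{\kappa_1}.
\]
At the maximum point we have $r_i=p_i-4q_i$ and
\begin{equation}
\label{max}
0\geq\frac{Q}{\kappa_1}+c\Big(\kappa_1-\frac4\eta\Big)+bV
+\sum f_i\,(p_i^2-4q_i^2-r_i^2).
\end{equation}

Let $J=\{i:\ |\kappa_i|\leq\kappa_1/5,\ f_i\geq10f_1\}$. An index $i\in J$
contributes at least $\frac32f_ir_i^2$ to $Q/\kappa_1$, and
\[
p_i^2-4q_i^2+\tfrac12r_i^2=p_i^2-\tfrac14(p_i-r_i)^2+\tfrac12r_i^2\geq0 .
\]
For $i\notin J$ we have $f_i\leq25V/\kappa_1^2$ and
\[
p_i^2-4q_i^2-r_i^2=8p_iq_i-20q_i^2\geq-\tfrac b2\kappa_i^2-C\eta^{-2}.
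\]
Therefore \eqref{max} yields
\[
0\geq c\Big(\kappa_1-\frac4\eta\Big)
+V\Big(\frac b2-\frac{C}{(\eta\kappa_1)^2}\Big),
\]
so that $\eta\kappa_1\leq C(n,b)$ at the maximum point. The mean curvature is
positive, so $|A|\leq C(n)\kappa_1$ everywhere, and the lemma follows.
\end{proof}

\section{Proof of Theorems \ref{thm1} and \ref{thm2}}
\label{section4}

\begin{proof}[Proof of Theorem \ref{thm1}]
We keep the notation of Section \ref{section3}, and assume that
$R=1/c\geq100\varrho$. Let $M=\max|X|$. We first show that $M<R$ if $R$ is
large. Suppose that $M\geq R$, and put $\lambda_*=\sup_v\lambda(v)$.

We claim that
\begin{equation}
\label{nine}
M\leq9\lambda_* .
\end{equation}
Let $X^\top$ be the tangential part of $X$. Lemma \ref{refl}(i), applied with
$v=X^\top/|X^\top|$, shows that $|X^\top|\leq\lambda_*$ on $\Sigma$. Hence the
set $\{|X|>2\lambda_*\}$, which misses $\Lambda$, is locally a radial graph
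over $\Sph^n$ of a function with gradient at most $2\lambda_*$.

Suppose that $M>9\lambda_*$, and let $|X(p_0)|=M$. Every geodesic of $\Sph^n$
of length $\pi$ issuing from $X(p_0)/M$ lifts to $\Sigma$ under the radial
projection, starting at $p_0$, because
$|X|\geq M-2\pi\lambda_*>2\lambda_*$ along the lift. Since $n\geq2$, the
endpoints of the lifts form a connected subset of a discrete fibre, so they
coincide. We obtain a continuous section $\Sph^n\to\Sigma\setminus\Lambda$ of
the radial projection. Its image is open and compact, which is impossible. This
proves \eqref{nine}. In particular $\lambda_*\geq R/9$ and
$\varrho<0.1\lambda_*$.

Choose $v$ with $\lambda=\lambda(v)>0.9\lambda_*$. Let $p$ be given by Lemma
\ref{refl}(ii), so that $\hat p\in\Lambda$ and
\[
x_1(p)=2\lambda-x_1(\hat p)>1.7\lambda_* .
\]
At a point with $x_1>1.2\lambda_*$, the vector $v'=v+N/50$ satisfies
$\langle X,v'\rangle>1.02\lambda_*\geq|v'|\lambda_*$, by \eqref{nine}. Lemma
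\ref{refl}(i) gives $\langle N,v'\rangle<0$, that is,
$-\langle N,v\rangle>1/50$. We may therefore apply Lemma \ref{pog} with
$\eta=x_1-1.2\lambda_*$, and we get
\[
|A|\leq C(n)/\lambda_*\quad\text{on }\{x_1\geq1.3\lambda_*\}.
\]

It follows that a neighbourhood of $p$ is a graph $x_1=w(x')$ over a disc of
radius $\lambda_*/200$ in $v^\perp$, centred at the projection of $X(p)$, with
\[
w\geq1.4\lambda_*,\qquad|Dw|\leq50,\qquad|D^2w|\leq C(n)/\lambda_* .
\]
By Lemma \ref{refl}(i), the region $\{2\lambda-w\leq x_1\leq w\}$ over this
disc lifts to $W$, and the lift sends the reflection of $X(p)$ to $\hat p$. The
bounds on $w$ show that the region contains a ball of radius $\lambda_*/C(n)$
tangent to its lower face at that point. This is a ball in $W$ touching
$\Lambda$. Theorem \ref{thm3} now gives $R\leq9\lambda_*\leq9C(n)R_1$. Thus
$M<R$ as soon as $c<c_0(\Lambda,K)$.

Now let $\overline B_R(y)$ be a closed ball containing $\Lambda$. For
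$0\leq t<1$ the open ball $B_R(ty)$ contains $\Lambda$, and for $t=0$ it
contains $X(\Sigma)$. Suppose that $\Sigma$ touches $\partial B_R(ty)$ for a
first value $t<1$. By the tangency principle the contact set is open and closed
in $\Sigma$, and it misses $\Lambda$. This is impossible, so
$X(\Sigma)\subset\overline B_R(y)$.

By Blaschke's rolling theorem, $K$ is an intersection of balls of radius $R$.
Hence $X(\Sigma)\subset K$. Finally, let $\delta=\diam\Lambda$. For every
supporting hyperplane of $\Lambda$, some ball of radius $R$ contains $\Lambda$
and extends beyond that hyperplane by only
$R-\sqrt{R^2-\delta^2}\leq\delta^2/R$. This gives the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Extend $\varphi$ smoothly to $\overline\Omega$, and let $\rho$ be a uniformly
convex defining function of $\Omega$. Put
\[
K=\{(y,t)\in\overline\Omega\times\R:\ \rho(y)+\epsilon(t-\varphi(y))^2\leq0\}.
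\]
On $K$ we have $\epsilon|t-\varphi|\leq C\sqrt\epsilon$. For small $\epsilon$
the function defining $K$ therefore has positive definite Hessian there, and
$K$ is strictly convex. Its boundary contains $\Lambda$, which divides it into
a lower graph and an upper graph over $\Omega$. Also, $\Lambda$ is connected
and lies in no hyperplane. By Theorem \ref{thm1} and the tangency principle,
the interior of every solution with small $c$ lies in $\inte K$.

Let $X_i:\Sigma_i\to\R^{n+1}$, $i=1,2$, be solutions, possibly equal, for which
$D$ is the lower graph. For $y\in\Omega$, follow the upward vertical ray in
$W_i$ from the point of $D$ over $y$. It first hits $\partial W_i$ at an
interior point $q_i(y)$ of $\Sigma_i$. The height $t_i(y)$ of this point is
lower semicontinuous. Write $X_1=(y,t)$, and consider on the interior of
$\Sigma_1$ the upper semicontinuous function
\[
\delta(p)=t(p)-t_2(y(p)).
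\]
It tends to zero at $\partial\Sigma_1$, because the vertical thickness of $K$
tends to zero at $\partial\Omega$.

Suppose that $\delta$ attains its maximum $m$ at $p$. A neighbourhood of $p$,
translated down by $m$, lifts to $W_2$ along the vertical rays and touches
$\Sigma_2$ at $q_2(y(p))$ from the inner side. By the tangency principle the
two pieces coincide near that point. Hence $\delta=m$ near $p$, and the map
$p\mapsto q_2(y(p))$ is a local diffeomorphism there. By connectedness,
$\delta\equiv m$, and so $m=0$.

Thus $\delta\leq0$ in any case. Evaluating at $q_1(y)$ gives $t_1\leq t_2$, and
by symmetry $t_1=t_2$. So $\delta$ does attain the value zero, and
$\delta\equiv0$. Both hypersurfaces therefore have the graph of $t_1$ as their
image.

Now take $\Sigma_1=\Sigma_2$. The fixed points of $p\mapsto q_1(y(p))$ form a
nonempty open and closed set, so this map is the identity. Hence the interior
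of $\Sigma_1$ projects bijectively onto $\Omega$, and
$\nu=-\langle N,e_{n+1}\rangle\geq0$. Since $L\nu=-V\nu\leq0$, the strong
maximum principle gives $\nu>0$ in the interior. So $\Sigma_1$ is a smooth
graph with downward normal. The case in which $D$ is the upper graph is
symmetric.

It remains to recall the existence theorem. For $\Omega$ strictly convex,
$\varphi$ smooth and $c>0$ small, the equation $H_r=c^r$ has a solution in
$C^\infty(\overline\Omega)$ with boundary values $\varphi$ whose graph is
admissible for the upward normal. This is due to Ivochkina \cite{Iv} and
Ivochkina, Lin and Trudinger \cite{ILT}; for $r=n$ see also Guan \cite{Gu}. The
required subsolution is $\varphi+C\rho$ with $C$ large, and the condition on
the curvature of $\partial\Omega$ holds because $c$ is small. Applying the same
theorem to $-\varphi$ gives the solution with downward normal.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
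If the scalar curvature is positive, the mean curvature vector never vanishes.
It defines a unit normal for which $\kappa[\Sigma]\in\Gamma_2$, so $\Sigma$ is
an admissible solution for $f=H_2^{1/2}$. Part (i) now follows from Theorem
\ref{thm2}. A closed connected hypersurface of $\Sph^n$ lies in a hyperplane
only if it is a round sphere. Part (ii) therefore follows from Theorem
\ref{thm1}, with $K$ the unit ball, and from the existence of the large caps.
\end{proof}

\section{Appendix}
\label{section5}

Here we prove Lemma \ref{fill}. We construct $W$ outside a shrinking family of
convex bodies. This family passes through $K$, so that the whole corner
$\Lambda$ is crossed in a single step.

Fix $y_0\in\inte K\setminus X(\Sigma)$. For $t>0$ let
\[
K_t=y_0+t(K-y_0),\qquad E_t=\R^{n+1}\setminus\inte K_t .
\]
Let $\sigma$ denote the second coordinate on $\hS\times\R$. Choose
$\varepsilon_0>0$ so that $\Psi$ is a local homeomorphism on
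$\{|\sigma|<2\varepsilon_0\}$ and the following hold for
$0<s\leq\varepsilon_0$:
\begin{itemize}
\item $\Psi(\Sigma\times\{s\})$ is $(n-1)$-convex, and $\Psi(D\times\{s\})$ has
$A>0$;
\item $\Psi$ embeds $\Lambda\times\{s\}$ onto a submanifold $\Lambda_s$ of
$\inte K$;
\item $y_0\notin\Psi(\hS\times\{s\})$.
\end{itemize}
For $0<\varepsilon\leq\varepsilon_0$ put
\[
C_t(\varepsilon)=\{0\leq\sigma\leq\varepsilon\}\cap\Psi^{-1}(E_t).
\]
A \emph{filling of $E_t$ of width $\varepsilon$} consists of a compact
Hausdorff space $W$, a continuous map $\Phi:W\to E_t$ and an embedding
$\iota:C_t(\varepsilon)\to W$ with $\Phi\circ\iota=\Psi$. We require that
$\iota(\{\sigma<\varepsilon\})$ be open, and that $\Phi$ be a local
homeomorphism into $E_t$ outside $\iota(\{\sigma=0\})$.

The curvature hypothesis enters only through the next lemma.

\begin{lemma}
\label{local}
Let $0<s\leq\varepsilon_0$, and suppose that
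$\Lambda_s\cap\partial E_t=\emptyset$. Let $O=C_t(s)\cap\{\sigma<s\}$, and let
$k\in C_t(s)$ satisfy $\sigma(k)=s$.

{\rm (i)} The point $k$ has arbitrarily small neighbourhoods whose intersection
with $O$ is nonempty and connected.

{\rm (ii)} Suppose that $k'\neq k$, $\sigma(k')=s$ and $\Psi(k')=\Psi(k)$. Then
any two neighbourhoods of $k$ and $k'$ contain points of $O$ with the same
image.
\end{lemma}

\begin{proof}
Let $y=\Psi(k)$.

(i) The assertion is clear if $y\in\inte E_t$. Otherwise the sheet
$\{\sigma=s\}$ is smooth at $k$, and the assertion is again clear if it is
transverse to $\partial K_t$. Suppose that it is tangent. Use coordinates
$(x,d)$ centred at $y$, with $d$ in the direction of increasing $\sigma$, so
that the sheet is a graph $d=g(x)$. If this direction points into $K_t$, then
$O$ is locally the region below two graphs, which is connected.

If it points out of $K_t$, then $O$ is locally $\{-h(x)\leq d<g(x)\}$, with $h$
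convex, $h(0)=0$ and $Dh(0)=0$. This set is a union of intervals over
$\{g+h>0\}$. The sheet has two positive principal curvatures. So we may write
$x=(x',x'')$ with $x'\in\R^2$, in such a way that $g+h$ is strictly convex in
$x'$ near the origin. Take a small box $\{|x'|\leq a,\ |x''|\leq a'\}$ with
$a'\ll a$, so that $g+h>0$ on its face $\{|x'|=a\}$. That face is connected.
Each point of the box is joined to it by a segment in an $x'$-plane along which
$g+h$ does not decrease. Hence $\{g+h>0\}$ is connected in the box.

(ii) We first note that if two quadratic forms on a Euclidean space have
negative traces, then both are negative on some vector. Indeed, let $e_i$ be an
orthonormal eigenbasis of the first form. On each vector $\sum\pm e_i$ the
first form equals its trace, and the mean of the second form over these vectors
is its trace.

Near $y$, the charts at $k$ and $k'$ turn $\sigma$ into two functions
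$\sigma_1$ and $\sigma_2$. It suffices to find a ray from $y$ that initially
stays in $E_t$ and on which both are initially less than $s$. Where $\sigma_i$
is smooth, \eqref{conv} says that its Hessian has negative trace on every
$(n-1)$-dimensional subspace of $\ker d\sigma_i$.

Suppose that both are smooth at $y$. Take a hyperplane $\Pi\subset E_t$ through
$y$. If $d\sigma_1$ and $d\sigma_2$ are linearly independent on $\Pi$, choose a
direction in $\Pi$ on which both are negative. Otherwise both vanish on an
$(n-1)$-dimensional subspace parallel to $\Pi$, and we choose a direction in it
on which both Hessians are negative.

Suppose instead that $k\in\Lambda\times\{s\}$. Then $y\in\inte E_t$, and
$\sigma_2$ is smooth because $\Lambda_s$ is embedded. The function $\sigma_1$
is made of two smooth pieces $\sigma_\Sigma$ and $\sigma_D$. Extending them
smoothly, we have $\sigma_1\leq\max(\sigma_\Sigma,\sigma_D)$. Their
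differentials vanish on $T=T_y\Lambda_s$ and take the value $1$ on $\zeta$. If
$d\sigma_2(w)<0$ for some $w\in T$, use the direction $w-\epsilon\zeta$ with
$\epsilon>0$ small. Otherwise choose a direction in $T$ on which the Hessians
of $\sigma_\Sigma$ and $\sigma_2$ are negative. The Hessian of $\sigma_D$ is
negative definite on $T$, so this direction works.
\end{proof}

\begin{lemma}
\label{widen}
Let $\varepsilon_1<\varepsilon_2\leq\varepsilon_0$, and suppose that
$\Lambda_s\cap\partial E_t=\emptyset$ for
$\varepsilon_1\leq s\leq\varepsilon_2$. Then every filling of $E_t$ of width
$\varepsilon_1$ is also a filling of width $\varepsilon_2$, for a suitable
extension of $\iota$.
\end{lemma}

\begin{proof}
Suppose that $\iota$ has been extended to $C_t(s)$, with $s<\varepsilon_2$.
Using local inverses of $\Phi$, it extends to a neighbourhood of this compact
set, and the germ of the extension is unique. The extension is locally
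injective, so it is injective on a smaller neighbourhood. That neighbourhood
contains $C_t(s')$ for some $s'>s$. Together with Lemma \ref{local}(i), this
also shows that any two extensions agree where both are defined.

It remains to consider $s\in(\varepsilon_1,\varepsilon_2]$ such that $\iota$ is
defined and injective on $O=C_t(s)\cap\{\sigma<s\}$, and to extend $\iota$ to
$C_t(s)$. Let $k\in C_t(s)$ with $\sigma(k)=s$. By Lemma \ref{local}(i) and the
compactness of $W$, the cluster values of $\iota$ at $k$ form a nonempty
connected set. This set lies over $\Psi(k)$ and misses the open set
$\iota(\{\sigma<\varepsilon_1\})$. It is therefore discrete, and so it is a
single point. Thus $\iota$ extends continuously, and near $k$ it is the
composition of $\Psi$ with a local inverse of $\Phi$.

Suppose that $\iota(k')=\iota(k)$ for some $k'\neq k$. Then $\sigma(k')>0$, and
the same local inverse describes $\iota$ near $k'$. There are points of $O$
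near $k$ and near $k'$ with the same image under $\Psi$. This follows from
Lemma \ref{local}(i) if $\sigma(k')<s$, and from Lemma \ref{local}(ii) if
$\sigma(k')=s$. It contradicts the injectivity of $\iota$ on $O$.
\end{proof}

\begin{lemma}
\label{advance}
For each $\varepsilon\leq\varepsilon_0$ there is $\delta>0$ with the following
property. If $E_t$ has a filling of width $\varepsilon$ and
$0<t'<t\leq t'+\delta$, then $E_{t'}$ has a filling of width $\varepsilon/2$.
\end{lemma}

\begin{proof}
Fix a metric on $\hS\times\R$. Choose $r>0$ so that, on each ball of radius
$2r$ centred in $\{0\leq\sigma\leq\varepsilon\}$, the map $\Psi$ is an open
embedding and $\sigma$ varies by less than $\varepsilon/20$. Choose $\delta$ so
that the image of the ball of radius $r$ about any such centre $k$ contains all
points $y$ with $|y-\Psi(k)|\leq\delta\diam K$. For such $y$, let $k[y]$ be its
preimage in that ball.

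Let $\pi:E_{t'}\to E_t$ be the radial retraction from $y_0$. It moves points by
at most $\delta\diam K$. Given a filling $W$ of $E_t$, form the compact space
\[
W^*=\{(w,y)\in W\times E_{t'}:\ \Phi(w)=\pi(y)\}.
\]
Its projection to $E_{t'}$ is a local homeomorphism wherever
$w\notin\iota(\{\sigma=0\})$. On the open subset
\[
U=\{(\iota(k),y)\in W^*:\ \varepsilon/4<\sigma(k)<3\varepsilon/4\}
\]
define $J(\iota(k),y)=k[y]$. This is an open embedding of $U$ into
$C_{t'}(\varepsilon)$ that commutes with the projections to $E_{t'}$. Its image
contains all points of $C_{t'}(\varepsilon)$ with
$0.3\varepsilon\leq\sigma\leq0.7\varepsilon$. Indeed, such a point $k'$ is the
image of $(\iota(k'[\pi(y)]),y)$, where $y=\Psi(k')$.

Remove from $W^*$ the open set
\[
\{(\iota(k),y)\in W^*:\ \sigma(k)<0.4\varepsilon\}\ \cup\
\{\sigma\circ J<\varepsilon/2\},
\]
and call the remaining compact set $W^+$. Then
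$W^+\cap U=\{\sigma\circ J\geq\varepsilon/2\}$, and every point of
$W^+\setminus U$ is interior to $W^+$ in $W^*$. Glue $C_{t'}(\varepsilon/2)$ to
$W^+$ along the closed set $\{\sigma=\varepsilon/2\}$ by means of $J$. The
result is compact and Hausdorff. Near the gluing set, $J$ identifies it with an
open subset of $C_{t'}(\varepsilon)$. It is therefore a filling of $E_{t'}$ of
width $\varepsilon/2$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{fill}]
For large $t$ the empty space is a filling of $E_t$ of width $\varepsilon_0$.
For $t\geq1$ and $s>0$ we have $\Lambda_s\subset\inte K_t$, so Lemma
\ref{widen} is available. Applying Lemmas \ref{advance} and \ref{widen}
alternately, finitely many times, we obtain a filling of $E_1$ of width
$\varepsilon_0$. One more application of Lemma \ref{advance} gives a filling of
$E_{t_1}$ of width $\varepsilon_0/2$, for some $t_1<1$.

Choose $\varepsilon\leq\varepsilon_0/2$ so small that
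$\Lambda_s\cap K_{t_1}=\emptyset$ for $0\leq s\leq\varepsilon$. For widths at
most $\varepsilon$, Lemma \ref{widen} is then available for all $t\leq t_1$. We
resume the alternation with width $\varepsilon$, and continue until $K_t$ is
disjoint from $\Psi(\hS\times[0,\varepsilon])$.

At that stage $\Phi$ restricts to a finite covering of the sphere
$\partial K_t$. Since $n\geq2$, this covering is trivial. Attaching a copy of
$K_t$ to each of its sheets gives $W$.
\end{proof}

\end{document}
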